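\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf An elementary approach to the special self-similar solution of a reaction-diffusion equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Iagar and S\'anchez stating that the equation
$$
\partial_tu=\Delta u^m+|x|^{-2}u^p, \qquad 1\leq p<m, \quad N\geq3,
$$
has exactly one compactly supported self-similar solution, and describing its logarithmic singularity and its interface. We take the height of the profile as independent variable. The profile equation then becomes an order-preserving system of two equations, and the solution is singled out by two explicit barriers. The proof uses only calculus and the contraction principle. Global existence for bounded, compactly supported data is recovered as a consequence.
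\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary proof of the existence, uniqueness and local behavior of the compactly supported self-similar solution to
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{-2}u^p, \qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
where $1\leq p<m$ and $N\geq3$. We also deal with the Cauchy problem with data
\begin{equation}\label{init}
u(\cdot,0)=u_0\in L^{\infty}(\real^N), \qquad u_0\geq0, \qquad {\rm supp}\,u_0\subseteq B(0,R).
\end{equation}
All solutions are understood to be non-negative.

Interest in such equations goes back to Baras and Goldstein \cite{BG84}, who found that the heat equation with potential $\kappa|x|^{-2}$ has no positive solutions when $\kappa$ exceeds the Hardy constant $(N-2)^2/4$. The same threshold appears for porous medium diffusion when $p=m$, see \cite{IS20}. For the milder weights $|x|^{\sigma}$, $\sigma>-2$, global self-similar solutions are constructed in \cite{IMS23, ISS26} and the Cauchy problem is studied in \cite{IL25}.

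The case $\sigma=-2$, $p<m$ was settled by Iagar and S\'anchez \cite{IS23}, to whom both theorems below are due. Their proof, the only one we know of, converts the profile equation into a quadratic system in $\real^3$. It classifies the finite critical points and those at infinity by means of center manifolds and the Poincar\'e hypersphere, and then shoots along a center-unstable manifold. Uniqueness requires a separate argument, which combines sliding with a parabolic comparison in an exterior domain. We need none of these tools, and we use no result from \cite{IS23}.

\medskip

\noindent\textbf{Main results.} The self-similar solutions in question are
\begin{equation}\label{SSS}
u(x,t)=f(\xi), \qquad \xi=|x|t^{-1/2}.
\end{equation}
Functions that agree almost everywhere are identified, and $\sim$ means that the quotient of the two sides tends to one.

\begin{theorem}\label{th.main}
Let $1\leq p<m$ and $N\geq3$. Eq.~\eqref{eq1} has exactly one non-zero weak solution of the form \eqref{SSS} with compact support in $x$. Its profile is positive and decreasing on a bounded interval $(0,\xi_0)$, vanishes for $\xi\geq\xi_0$, and satisfies
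\begin{equation}\label{beh.0}
f(\xi)\sim\left[-\frac{m-p}{m(N-2)}\ln\xi+K\right]^{1/(m-p)} \qquad {\rm as} \ \xi\searrow0,
\end{equation}
for any $K\in\real$, and
\begin{equation}\label{beh.int}
f(\xi)\sim\left[\frac{m-1}{4m}(\xi_0^2-\xi^2)\right]^{1/(m-1)} \qquad {\rm as} \ \xi\nearrow\xi_0.
\end{equation}
\end{theorem}

The constant $K$ does not affect the equivalence \eqref{beh.0}. We keep it to match the statement in \cite{IS23} and return to it in the last section. Uniqueness holds with no prior assumption of regularity or monotonicity, in the following class taken from \cite{IS23}.

\begin{definition}\label{def.sol}
A function $u\in C((0,T);L^1(\real^N))$ is a \emph{weak solution} to Eq.~\eqref{eq1} if $u^m(t)$ and $|x|^{-2}u^p(t)$ are integrable for each $t\in(0,T)$ and
\begin{equation}\label{weak}
\left[\int_{\real^N}u\varphi\,dx\right]_{t_1}^{t_2}=\int_{t_1}^{t_2}\int_{\real^N}\left(u\,\partial_t\varphi+u^m\Delta\varphi+|x|^{-2}u^p\varphi\right)dx\,dt
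\end{equation}
whenever $\varphi\in C_0^{2,1}(\real^N\times(0,T))$ and $0<t_1<t_2<T$. It solves the Cauchy problem \eqref{eq1}-\eqref{init} if also $u(t)\to u_0$ in $L^1(\real^N)$ as $t\to0$.
\end{definition}

For all the functions considered below, $u^m$ and $|x|^{-2}u^p$ are locally integrable in $(x,t)$. By mollifying $\varphi$ and cutting it off in time, \eqref{weak} is then equivalent to Eq.~\eqref{eq1} in the sense of distributions.

\begin{theorem}\label{th.exist}
Let $1\leq p<m$ and $N\geq3$. For every $u_0$ as in \eqref{init}, the problem \eqref{eq1}-\eqref{init} has a weak solution defined for all $t>0$.
\end{theorem}

To prove Theorem \ref{th.main}, we regard $r=\xi^2/2$ and the flux $q=-\xi(f^m)'$ as functions of the height $v=f$. Both turn out to increase with the position of the interface. The profile we seek is the one for which
$$
\frac{v^p}{N-2}\leq q(v)\leq\frac{2v^p}{N-2} \qquad \mbox{for large } v.
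$$
Some solution stays in this strip, because solutions can leave it through either side and never return. Two solutions cannot both stay, because their difference grows faster than any power of $v$. Finally, \eqref{beh.0} follows from the strip bounds by one integration.

Several ingredients are classical. Inverting a profile that depends on $xt^{-1/2}$ goes back at least to Philip \cite{Ph55}. Volterra equations for the flux as a function of the density underlie the work of Gilding and Kersner on traveling waves \cite{Gi93, GK04}. Shooting from the interface appears in \cite{AP71, GP76} and, with a weighted reaction, in \cite{IS21}. The splitting of the shooting parameters into three sets is also used in \cite{IS23}, there from the origin. What shortens the present proof is the order-preserving structure, together with the lower barrier, which allows us to truncate the singular term.

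\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.system} leads from weak solutions to the system for $(q,r)$, and Section \ref{sec.trunc} solves a truncated version of this system. The two parts of Theorem \ref{th.main} are proved in Sections \ref{sec.exist} and \ref{sec.uniq}, and Theorem \ref{th.exist} in Section \ref{sec.cauchy}. We close with a few comments. Throughout,
$$
n=N-2>0.
$$

\section{The flux system. Properties of the profiles}\label{sec.system}

For a function \eqref{SSS} with compact support, the integrability conditions in Definition \ref{def.sol} amount to
\begin{equation}\label{integr}
\int_0^{\infty}\left(\xi^{N-1}f^m+\xi^{N-3}f^p\right)d\xi<\infty,
\end{equation}
and continuity in $L^1(\real^N)$ is then automatic. We first write the equation in integrated form.

\begin{lemma}\label{lem.weak}
Let $f\geq0$ vanish for large $\xi$ and satisfy \eqref{integr}. Then \eqref{SSS} is a weak solution if and only if $f^m\in C^1(0,\infty)$ and $J:=-\xi^{N-1}(f^m)'$ satisfies
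\begin{equation}\label{flux}
J=\frac12\xi^Nf+H, \qquad H(\xi):=\int_0^{\xi}\left(s^{N-3}f^p-\frac N2s^{N-1}f\right)ds.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $y=xt^{-1/2}$, Eq.~\eqref{eq1} reads
$$
\Delta f^m+\frac12{\rm div}(yf)-\frac N2f+|y|^{-2}f^p=0 \qquad {\rm in} \ \mathcal{D}'(\real^N).
$$
By symmetry it suffices to use radial test functions $\varphi$, and we may take them constant near the origin. Indeed, let $\chi$ be smooth and radial, with $\chi=0$ near $0$ and $\chi=1$ for $|y|\geq1$. Since $\nabla\varphi=O(|y|)$, the functions $\varphi(0)+(\varphi-\varphi(0))\chi(\cdot/\epsilon)$ are bounded in $C^2$ as $\epsilon\to0$, and they equal $\varphi$ for $|y|\geq\epsilon$.

After an integration by parts in the terms forming $H'$, the equation tested with such a $\varphi$ becomes
$$
\int_0^{\infty}\left[f^m(\xi^{N-1}\varphi')'-\left(\frac12\xi^Nf+H\right)\varphi'\right]d\xi=0.
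$$
As $\varphi'$ runs through all of $C_0^{\infty}(0,\infty)$, this is \eqref{flux} in $\mathcal{D}'(0,\infty)$. That identity gives $(f^m)'\in L^1_{\rm loc}(0,\infty)$, so $f$ is continuous, and then it gives $f^m\in C^1(0,\infty)$.
\end{proof}

Where $f>0$, we can differentiate \eqref{flux} and obtain the usual profile equation
\begin{equation}\label{ODE}
\frac{dJ}{d\xi}=\frac12\xi^Nf'+\xi^{N-3}f^p.
\end{equation}
On an interval where $f>0$ and $f'<0$, let $\xi(v)$ be the inverse of $v=f(\xi)$ and put
$$
q(v)=-\xi\,(f^m)'(\xi), \qquad r(v)=\frac{\xi^2}{2}, \qquad \mbox{so that} \quad J=\xi^nq.
$$
The definition of $q$, and Eq.~\eqref{ODE} multiplied by $d\xi/dv$, take the form
\begin{equation}\label{hodo}
\frac{d\ln\xi}{dv}=-\frac{mv^{m-1}}{q}, \qquad \frac{dJ}{dv}=\xi^n\left(r-\frac{mv^{m+p-1}}{q}\right).
\end{equation}
Equivalently,
\begin{equation}\label{syst}
q'=r+mv^{m-1}\left(n-\frac{v^p}{q}\right), \qquad r'=-\frac{2mv^{m-1}}{q}\,r.
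\end{equation}
The next lemma shows that this change of variable applies to every profile of interest.

\begin{lemma}\label{lem.profile}
Let $f$ be the profile of a non-zero, compactly supported weak solution \eqref{SSS}. Then $\{f>0\}$ is an interval $(0,\xi_0)$ on which $f'<0$, and $f(0+)=\infty$. The pair $(q,r)$ solves \eqref{syst} on $(0,\infty)$, and
$$
q(0+)=0, \qquad r(0+)=\frac{\xi_0^2}{2}, \qquad q(v)>\frac{v^p}{n}, \qquad \lim_{v\to\infty}J=0.
$$
\end{lemma}

\begin{proof}
Let $(\alpha,\xi_0)$ be a component of $\{f>0\}$. Note that $J=0$ at every zero of $f$, since $f^m$ has a minimum there, and that $J\geq H\to0$ as $\xi\to0$. Thus $\liminf_{\xi\searrow\alpha}J\geq0$, whether or not $\alpha=0$. At any point of $(\alpha,\xi_0)$ where $J\leq0$ we have $f'\geq0$, hence $dJ/d\xi>0$ by \eqref{ODE}. If there were such a point, $J$ would be negative and increasing between $\alpha$ and it, which is impossible. Therefore $f'<0$ on $(\alpha,\xi_0)$. This excludes $f(\alpha)=0$, so $\alpha=0$.

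The pair $(q,r)$ is now defined on $(0,M)$, where $M=f(0+)$, and it has the stated limits at $v=0$ because $J(\xi_0)=0$. Since $f$ decreases,
$$
\frac{\xi^Nf}{N}+\frac{\xi^nf^p}{n}\leq\int_0^{\xi}\left(s^{N-1}f+s^{N-3}f^p\right)ds\to0 \qquad {\rm as} \ \xi\to0,
$$
and then $J\to0$ by \eqref{flux}. Hence $W=J-\xi^nv^p/n$ tends to zero at both ends of $(0,M)$. By \eqref{hodo},
$$
\frac{dW}{dv}=\xi^n\left(r-\frac pnv^{p-1}\right),
$$
and the bracket is strictly decreasing in $v$. So $W$ first increases and then decreases. Thus $W>0$, that is, $q>v^p/n$. It follows that $|d\ln\xi/dv|\leq mnv^{m-p-1}$, which is integrable on bounded intervals. As $\ln\xi\to-\infty$ when $v\to M$, we get $M=\infty$.
\end{proof}

\section{The truncated system. Two barriers}\label{sec.trunc}

In view of Lemma \ref{lem.profile}, no profile is lost if we replace $q$ in the denominators of \eqref{syst} by
$$
\widehat q(v)=\max\{q(v),v^p/n\}.
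$$
For $a>0$ we thus look for solutions in $C[0,\infty)\cap C^1(0,\infty)$ to
\begin{equation}\label{trunc}
q'=r+mv^{m-1}\left(n-\frac{v^p}{\widehat q}\right), \qquad r'=-\frac{2mv^{m-1}}{\widehat q}\,r, \qquad q(0)=0, \quad r(0)=a.
\end{equation}

\begin{lemma}\label{lem.wp}
Problem \eqref{trunc} has a unique solution $(q_a,r_a)$. It satisfies $r_a>0$ and
\begin{equation}\label{bounds}
avE(v)\leq q_a(v)\leq av+nv^m, \qquad E(v):=\exp\left(-\frac{2mn}{m-p}v^{m-p}\right).
\end{equation}
For fixed $v$, the value $q_a(v)$ is continuous and non-decreasing in $a$, and $r_a(v)$ is strictly increasing in $a$.
\end{lemma}

\begin{proof}
The problem is equivalent to $r=\mathcal{R}_aq$ and $q=\mathcal{T}_aq$, where
$$
\mathcal{R}_aq(v)=a\exp\left(-\int_0^v\frac{2ms^{m-1}}{\widehat q}\,ds\right), \qquad
\mathcal{T}_aq(v)=\int_0^v\left[\mathcal{R}_aq+ms^{m-1}\left(n-\frac{s^p}{\widehat q}\right)\right]ds.
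$$
Both operators are non-decreasing in $q$ and in $a$. For any continuous $q$, the inequality $\widehat q\geq s^p/n$ gives $aE\leq\mathcal{R}_aq\leq a$ and shows that $\mathcal{T}_aq$ obeys the bounds \eqref{bounds}.

Fix $\ell>0$ and $0<a_0<a_1$, let $a\in[a_0,a_1]$, and put $c=a_0E(\ell)$. Then $\mathcal{T}_a$ maps $C[0,\ell]$ into
$$
X=\{q\in C[0,\ell]: cv\leq q(v)\leq a_1v+nv^m\}.
$$
This set is complete for the Bielecki-type norm $\|q\|=\sup_{0<v\leq\ell}v^{-1}e^{-\lambda v^{m-1}}|q(v)|$, where $\lambda>0$. For $q_1,q_2\in X$ we have $|1/\widehat q_1-1/\widehat q_2|\leq|q_1-q_2|/(cs)^2$, so
$$
D(v):=\int_0^vms^{m-1}\left|\frac1{\widehat q_1}-\frac1{\widehat q_2}\right|ds\leq\frac{m\,e^{\lambda v^{m-1}}}{c^2(m-1)\lambda}\|q_1-q_2\|.
$$
Moreover, $|\mathcal{T}_aq_1-\mathcal{T}_aq_2|(v)\leq(2a_1+\ell^{p-1})\,vD(v)$. For large $\lambda$, the map $\mathcal{T}_a$ is therefore a contraction on $X$, uniformly in $a$. Its fixed point $q_a$ is continuous in $a$, since $\|\mathcal{T}_aq-\mathcal{T}_bq\|\leq|a-b|$. If $a<b$, then $\mathcal{T}_bq_a\geq q_a$, and iterating $\mathcal{T}_b$ gives $q_b\geq q_a$. Consequently $r_b\geq(b/a)r_a>r_a$. As $\ell$, $a_0$ and $a_1$ are arbitrary, the proof is complete.
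\end{proof}

We next show that a solution cannot re-enter the strip described in the Introduction. Set
$$
V=\left(\frac{4p}{mn^2}\right)^{1/(m-p)}.
$$

\begin{lemma}\label{lem.barrier}
(a) If $q_a<v^p/n$ at some $v_1>0$, then the same holds for all $v\geq v_1$.

(b) If $q_a>2v^p/n$ at some $v_1\geq V$, then the same holds for all $v\geq v_1$, and $q_a(v)\geq n(v^m-v_1^m)/2$ there.
\end{lemma}

\begin{proof}
(a) Let $w=q_a-v^p/n$ and $h=r_a-pv^{p-1}/n$. The function $h$ is decreasing, and $w'\geq h$, with equality where $w\leq0$. Since $w(v_1)<0=w(0)$, the function $h$ is negative somewhere in $(0,v_1)$, hence on all of $[v_1,\infty)$. From $v_1$ on, $w$ thus decreases as long as it is negative, so it stays negative.

(b) As long as $v\geq V$ and $q_a>2v^p/n$, we have $q_a'>mnv^{m-1}/2\geq(2v^p/n)'$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{th.main}: existence part}\label{sec.exist}

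Consider the sets
\begin{align*}
\mathcal{A}&=\{a>0: q_a(v)<v^p/n \ \mbox{ for some } v>0\},\\
\mathcal{C}&=\{a>0: q_a(v)>2v^p/n \ \mbox{ for some } v\geq V\},
\end{align*}
and $\mathcal{B}=(0,\infty)\setminus(\mathcal{A}\cup\mathcal{C})$. Thus $a\in\mathcal{B}$ means that
\begin{equation}\label{strip}
q_a(v)\geq\frac{v^p}{n} \quad {\rm for} \ v>0, \qquad q_a(v)\leq\frac{2v^p}{n} \quad {\rm for} \ v\geq V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.main}: existence]
The sets $\mathcal{A}$ and $\mathcal{C}$ are open by Lemma \ref{lem.wp} and disjoint by Lemma \ref{lem.barrier}. The upper bound in \eqref{bounds}, taken at a point $v$ so small that $nv^m<v^p/n$, shows that all small $a$ belong to $\mathcal{A}$. The lower bound, taken at $v=V$, shows that all large $a$ belong to $\mathcal{C}$. Since $(0,\infty)$ is connected, there exists $a\in\mathcal{B}$.

By \eqref{strip} the truncation is inactive, so $(q,r)=(q_a,r_a)$ solves \eqref{syst}. Put $\xi(v)=\sqrt{2r(v)}$ and $\xi_0=\sqrt{2a}$. Then $d\xi/dv<0$, and $d\ln\xi/dv\leq-mnv^{m-p-1}/2$ for $v\geq V$. Hence $\xi(v)$ decays faster than any power of $v$. Let $f:(0,\xi_0)\to(0,\infty)$ be its inverse, extended by zero to $[\xi_0,\infty)$.

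\smallskip

\emph{Behavior at the interface.} As $v\to0$ we have $r\to a$ and, by \eqref{bounds}, $q\sim av$. Thus $r'\sim-2mv^{m-2}$, and
$$
\frac{\xi_0^2-\xi^2}{2}=a-r\sim\frac{2m}{m-1}v^{m-1},
$$
which is \eqref{beh.int}.

\smallskip

\emph{Behavior at the origin.} Dividing the first equation in \eqref{syst} by $v^p$, we find
$$
-\frac{d\ln\xi}{dv}=\frac{mv^{m-1}}{q}=mnv^{m-p-1}-\frac{q'}{v^p}+\frac{r}{v^p}.
$$
On $(V,\infty)$ the last term is integrable and $q/v^p$ is bounded. Integrating, by parts in the term with $q'$, we get
\begin{equation}\label{expansion}
-\ln\xi=\frac{mn}{m-p}v^{m-p}-p\int_V^v\frac{q(s)}{s^{p+1}}\,ds+O(1) \qquad {\rm as} \ v\to\infty.
\end{equation}
The integral is $O(\ln v)$ by \eqref{strip}, and \eqref{beh.0} follows.

\smallskip

\emph{The weak formulation.} Condition \eqref{integr} holds by \eqref{beh.0}, as $N\geq3$. The function $J=\xi^nq$ tends to zero both as $v\to0$ and as $v\to\infty$. The first limit gives $f^m\in C^1(0,\infty)$, so $J-\xi^Nf/2-H$ is a continuous function of $\xi>0$. It is constant on $(0,\xi_0)$ by \eqref{ODE}, and clearly constant on $(\xi_0,\infty)$. By the second limit and \eqref{beh.0}, it tends to zero as $\xi\to0$. Hence \eqref{flux} holds, and \eqref{SSS} is a weak solution by Lemma \ref{lem.weak}.
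\end{proof}

\section{Proof of Theorem \ref{th.main}: uniqueness}\label{sec.uniq}

It remains to show that every profile comes from an element of $\mathcal{B}$, and that $\mathcal{B}$ has only one element.

\begin{proof}[Proof of Theorem \ref{th.main}: uniqueness]
Let $f$ be the profile of a non-zero, compactly supported weak solution. By Lemma \ref{lem.profile}, its pair $(q,r)$ solves \eqref{trunc} with $a=\xi_0^2/2$. Thus $(q,r)=(q_a,r_a)$, the number $a$ determines $f$, and $a\notin\mathcal{A}$. If $a\in\mathcal{C}$, then $q\geq nv^m/4$ for large $v$ by Lemma \ref{lem.barrier}(b), and \eqref{hodo} gives
$$
\frac{d\ln J}{dv}\geq-\frac{mv^{m+p-1}}{q^2}\geq-\frac{16m}{n^2}v^{p-m-1}.
$$
The right-hand side is integrable at infinity, which contradicts $J\to0$. Therefore $a\in\mathcal{B}$.

Suppose now that $a<b$ both belong to $\mathcal{B}$. By Lemma \ref{lem.wp} and \eqref{syst}, the difference $\delta=q_b-q_a$ is non-negative and
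$$
\delta'=r_b-r_a+\frac{mv^{m+p-1}}{q_aq_b}\,\delta>0.
$$
So $\delta(V)>0$, and \eqref{strip} gives $\delta'\geq(mn^2/4)v^{m-p-1}\delta$ for $v\geq V$. Hence $\delta$ grows faster than any power of $v$. But $\delta\leq v^p/n$ for $v\geq V$ by \eqref{strip}, a contradiction.
\end{proof}

\section{Existence for general initial conditions}\label{sec.cauchy}

As in \cite{IS23}, we use the self-similar solution to bound a monotone approximation from above. This is the only section that relies on outside results, namely on the classical $L^1$ theory of the porous medium equation with a given right-hand side (see \cite{BBC75} and \cite[Chapter 10]{VPME}). For non-negative $z_0\in L^1(\real^N)$ and $F\in L^1_{\rm loc}([0,\infty);L^1(\real^N))$, the problem
\begin{equation}\label{PME}
\partial_tz=\Delta z^m+F, \qquad z(0)=z_0,
\end{equation}
has a unique mild solution $S(z_0,F)\in C([0,\infty);L^1(\real^N))$. It is non-negative and has the following properties.
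\begin{itemize}
\item[(S1)] If $z=S(z_0,F)$ and $\tilde z=S(\tilde z_0,\tilde F)$, then
$$
\|(z-\tilde z)_+(t)\|_1\leq\|(z_0-\tilde z_0)_+\|_1+\int_0^t\|(F-\tilde F)_+(s)\|_1\,ds.
$$
\item[(S2)] If $z_0$ and $F$ are bounded, then $S(z_0,F)$ solves \eqref{PME} in the sense of distributions.
\item[(S3)] Strong solutions are mild: if $0\leq z\in W^{1,1}_{\rm loc}([0,\infty);L^1(\real^N))$ solves \eqref{PME} in the sense of distributions and $z^m(t)\in L^1(\real^N)\cap L^{N/(N-2)}(\real^N)$ for all $t$, then $z=S(z_0,F)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Let $f$ be the profile in Theorem \ref{th.main}. Choose $\tau>0$ such that $f(R\tau^{-1/2})\geq\|u_0\|_{\infty}$, and set $U(x,t)=f(|x|(t+\tau)^{-1/2})$. Then $u_0\leq U(0)$. We have
$$
\partial_tU=-\frac{\xi f'(\xi)}{2(t+\tau)}, \qquad \int_0^{\xi_0}\xi^N|f'|\,d\xi=N\int_0^{\xi_0}\xi^{N-1}f\,d\xi<\infty,
$$
and $U(t)\in L^s(\real^N)$ for all $s\in[1,\infty)$ by \eqref{beh.0}. Hence $U=S(U(0),|x|^{-2}U^p)$ by (S3). Starting from $F_1=0$, define
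$$
u_k=S(u_0,F_k), \qquad F_{k+1}=\min\{k,|x|^{-2}u_k^p\}, \qquad k\geq1.
$$
By (S1) and induction, $u_k\leq u_{k+1}\leq U$, so $u_k$ increases to a limit $u\leq U$. By dominated convergence, $u_k^m\to u^m$ and $F_k\to|x|^{-2}u^p$ in $L^1(\real^N\times(0,T))$ for every $T>0$. Then (S1) gives $u_k\to u$ in $C([0,T];L^1(\real^N))$, and in particular $u(0)=u_0$. Passing to the limit in (S2), we see that $u$ solves Eq.~\eqref{eq1} in the sense of distributions. The integrability conditions in Definition \ref{def.sol} follow from $u(t)\leq U(t)$.
\end{proof}

\section*{Extensions, comments and open problems}

\noindent$\bullet$ \emph{The second term at the origin.} By \eqref{strip}, the integral in \eqref{expansion} lies between $n^{-1}\ln(v/V)$ and $2n^{-1}\ln(v/V)$. As $\xi\to0$, the quantity
$$
f(\xi)^{m-p}+\frac{m-p}{m(N-2)}\ln\xi
$$
therefore stays between two positive multiples of $\ln|\ln\xi|$. So \eqref{beh.0} cannot be strengthened to convergence of this quantity to a constant $K$.

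\medskip

\noindent$\bullet$ \emph{A global lower bound.} The inequality $r_a\geq aE$ from the proof of Lemma \ref{lem.wp} says that
$$
f(\xi)^{m-p}\geq\frac{m-p}{m(N-2)}\ln\frac{\xi_0}{\xi} \qquad \mbox{for all } \xi\in(0,\xi_0).
$$

\medskip

\noindent$\bullet$ \emph{General solutions.} Our argument concerns the profile equation. It does not address the questions raised in \cite{IS23} on uniqueness, instantaneous blow-up at $x=0$ and large time behavior for the problem \eqref{eq1}-\eqref{init}.

\end{document}
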